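\documentclass[11pt,a4paper]{article}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Beyond the Erd\H{o}s Matching Conjecture\\ in a Near-Optimal Linear Range}
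\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges can a $k$-uniform hypergraph on $n$ vertices have if no $s$ edges
cover more than $q$ vertices? The case $q=ks-1$ is the Erd\H{o}s Matching
Conjecture, which Cao, Liu and Zhang proved for fixed $k$, large $s$ and
$n\ge(k+1)(s-1)$. We extend their theorem to every $q$. For $s\ge s_0(k)$,
$k\le q<ks$ and $n\ge q+s$, each extremal hypergraph consists, for some $r$, of
all $k$-sets with at least $r$ vertices in a fixed set of size $q-(k-r)s$. This
confirms a conjecture of Frankl and Kupavskii in a range that begins only $s$
vertices above the trivial one, $n\le q$. When $q\le\frac34(k-1)s$, and when $q/s$
is close to $k$, we confirm it for every $n$. The main new ingredient is a sharp
tail inequality for sums of bounded random variables, in which each of the $k$
binomial tails can be extremal.
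\end{abstract}

\section{Introduction}

A matching of size $s$ in a $k$-uniform hypergraph is a collection of $s$ edges
that cover $ks$ vertices. The Erd\H{o}s Matching Conjecture is thus one end of a
scale of covering problems: for each $q$, one may ask how many edges force some
$s$ of them to cover more than $q$ vertices. At that end only two constructions
matter, the cover and the clique. Elsewhere on the scale, the constructions
between these two become extremal as well, and a proof has to be sharp for all of
them at once.

A \emph{$k$-graph} is a family $\cF\subseteq\binom{[n]}k$, and $\nu(\cF)$ is the
largest number of pairwise disjoint edges in it. Following Frankl and Kupavskii
\cite{FKBeyond}, we say that $\cF$ has \emph{property $U(s,q)$} if
\[
|F_1\cup\dots\cup F_s|\le q\qquad\text{for all }F_1,\dots,F_s\in\cF,
\]
where repetitions are allowed. The problem is trivial unless
$k\le q<\min\{n,ks\}$, and we assume these inequalities throughout. Put $d=ks-q$
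and $x_r=rs-d$. For each $r\in[k]$ with $x_r\ge r$, define the \emph{candidate}
\[
\cA_r:=\left\{F\in\binom{[n]}k:|F\cap[x_r]|\ge r\right\}.
\]
Any $s$ of its edges cover at most $x_r+s(k-r)=q$ vertices. The candidate $\cA_1$
is a cover family, and $\cA_k$ is the clique on $q$ vertices.

\begin{conjecture}[Frankl--Kupavskii \cite{FKBeyond}]\label{conj:FK}
If $\cF\subseteq\binom{[n]}k$ has property $U(s,q)$, then $|\cF|\le\max_r|\cA_r|$.
\end{conjecture}

For $s=2$ this is the Complete Intersection Theorem of Ahlswede and Khachatrian
\cite{AK}. For $q=ks-1$ the hypothesis reads $\nu(\cF)<s$, and we are in the
setting of the Erd\H{o}s Matching Conjecture \cite{Erdos}. There, after the linear
ranges obtained in \cite{Frankl2013,FKConc}, Cao, Liu and Zhang \cite{CLZ} showed
that the cover is the unique extremal family for $s\ge s_0(k)$ and
$n\ge(k+1)(s-1)$. Chi, Sun and Wang \cite{CSW} then treated every $n$ for
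$s\ge s_0(k)$, and Wen and Lv \cite{WL} made $s_0$ independent of $k$. By the work
of Iarovikova et al.~\cite{IKK} and of Ling \cite{Ling}, the matching conjecture
is now known apart from finitely many cases.

Much less is known for $q<ks-1$. Frankl and Kupavskii \cite{FKBeyond} proved
Conjecture~\ref{conj:FK} for $n>C(s,q)k$, a range in which the candidate with the
smallest $r$ is the largest, and examined the case $k=3$ more closely. Lu and
Zhang \cite{LZ} settled the case $k=3$, $q=2s+1$. For $s\ge3$ and general $k$ and
$q$, we know of no result that reaches the range in which the candidates compete.

Our main result extends the theorem of Cao, Liu and Zhang to all values of $q$.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there are $s_0=s_0(k)$ and $\eta=\eta(k)>0$ with the following
property. Let $s\ge s_0$, $k\le q<ks$ and
\[
n\ge q+(1-\eta)s.
\]
If $\cF\subseteq\binom{[n]}k$ has property $U(s,q)$, then $|\cF|\le\max_r|\cA_r|$.
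Equality holds if and only if $\cF$ is isomorphic to a largest candidate.
\end{theorem}

For each $q$, fewer than $s$ nontrivial values of $n$ are left out. The next
theorem removes this exception for most $q$ and shortens it for the others. Let
$\rho_k>k$ be defined by $\rho_k^k-(\rho_k-1)^k=k^k$. Since
$(k+\frac12)^k-(k-\frac12)^k\ge k^k$, we have $\rho_k\le k+\frac12$.

\begin{theorem}\label{thm:more}
The constants $s_0$ and $\eta$ can be chosen so that the conclusion of
Theorem~\ref{thm:main} also holds whenever $s\ge s_0$, $n>q$ and one of the
following conditions is satisfied:
\[
\textup{(i)}\ \ q\le\tfrac34(k-1)s,\qquad
\textup{(ii)}\ \ n\le\rho_kq/k,\qquad
\textup{(iii)}\ \ q\ge(k-\eta)s.
\]
In case \textup{(iii)}, every extremal family is isomorphic to $\cA_1$ or $\cA_k$.
\end{theorem}

\begin{remark}
Suppose that $\nu(\cF)\le m$ and $s>m$. Any $s$ edges of $\cF$ form at most $m$
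connected components, so $\cF$ has property $U(s,(k-1)s+m)$. For $s=m+1$ this
property is equivalent to $\nu(\cF)\le m$, and our theorems reduce to the matching
theorems of \cite{CLZ} and \cite{CSW}. For larger $s$ it is a weaker hypothesis,
while $\cA_1$ is still the family of $k$-sets that meet $[m]$. We do not settle
any of the remaining cases of the matching conjecture itself. The new cases are
those with $q<ks-1$.
\end{remark}

The probabilistic counterpart of a matching bound is the tail of a sum of
nonnegative random variables with a given mean \cite{AFHRRS,LMS}. Property $U(s,q)$
leads to a different problem. The variables are now bounded, and the threshold is
an affine function of their mean, with coefficients $\eps=d/s$ and $a=n/s$. For
$0<\eps<k$ and $a>k-\eps$, put
\[
\beta_r:=\Prob\left(\Bin\Bigl(k,\frac{r-\eps}a\Bigr)\ge r\right)\quad(\eps<r\le k),
\qquad \beta:=\max_{\eps<r\le k}\beta_r.
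\]
Thus $\beta_r$ is the limiting density of $\cA_r$.

\begin{theorem}\label{thm:tail}
Let $k\ge2$, $0<\eps<k$ and $a\ge k+1-\eps$. If $Z_1,\dots,Z_k$ are independent,
identically distributed random variables in $[0,1]$ with mean $\mu$, then
\[
\Prob(Z_1+\dots+Z_k\ge\eps+a\mu)\le\beta.
\]
Equality holds if and only if the variables take values in $\{0,1\}$ and
$\mu=(r-\eps)/a$ for some $r$ with $\beta_r=\beta$.
\end{theorem}

Every $r\in[k]$ occurs here: if $r-1<\eps<r$ and $a$ is large, then $\beta_r$ is
the unique maximum. Our argument follows the route from a tail inequality through
stability to an exact bound that was taken in \cite{CLZ}. Its three stages are as
follows.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=8mm]
\item \emph{The tail inequality.} As in \cite{Fu,CLZ}, a theorem of Vlassis and
Thomas \cite{VT} reduces the question to the volume of a cap of a simplex. Those
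papers estimate the cap by inequalities of Gr\"unbaum type, which are sharp only
for cuts parallel to a facet. This cannot capture $\cA_2,\dots,\cA_{k-1}$. We
compute the Hessian of the volume instead, and show that its maximum over a cube
of parameters is attained only at vertices.

\item \emph{Stability.} For a shifted family, property $U(s,q)$ is a condition on
initial segments. Sampling and the minimax theorem turn it into a bounded weight
function, to which Theorem~\ref{thm:tail} applies. When $n/s$ is unbounded, a
direct count takes over.

\item \emph{The exact bound.} Near a candidate, a single integer parameter bounds
the number of missing edges from below and the number of additional edges from
above. The first bound is the larger one unless the parameter vanishes.
\end{enumerate}

Section~\ref{sec:prob} proves Theorem~\ref{thm:tail}. Section~\ref{sec:shift}
constructs the weights, Section~\ref{sec:stab} proves stability, and
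Section~\ref{sec:exact} completes the proofs of Theorems~\ref{thm:main}
and~\ref{thm:more}. Section~\ref{sec:remarks} describes what remains open.

\section{A sharp tail inequality}\label{sec:prob}

\subsection{Two known inequalities}

Let $D=(D_0,\dots,D_k)$ be uniformly distributed on the simplex of nonnegative
vectors with sum one. For $\mu>0$ and $z\in[0,\infty)^k$, put
\[
K_\mu(z):=\Prob(z_1D_1+\dots+z_kD_k\le\mu).
\]
The following statement was conjectured by Gaffke.

\begin{theorem}[Vlassis--Thomas {\cite[Theorem~1]{VT}}]\label{thm:VT}
If $Z_1,\dots,Z_k$ are independent nonnegative random variables with means at most
$\mu$, then $\Prob(K_\mu(Z_1,\dots,Z_k)\le\gamma)\le\gamma$ for every
$\gamma\in[0,1]$.
\end{theorem}

The degenerate case $\eps=0$, as well as Theorem~\ref{thm:more}(ii), will be
handled by the next result.

\begin{theorem}[Chi--Sun--Wang {\cite[Theorem~1.2]{CSW}}]\label{thm:CSW}
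Let $k\ge2$ and $0<x\le1/k$, and let $Z_1,\dots,Z_k$ be independent, identically
distributed nonnegative random variables with mean at most $x$. Then
\[
\Prob(Z_1+\dots+Z_k\ge1)\le\max\{1-(1-x)^k,(kx)^k\}.
\]
In case of equality, either $x\le1/\rho_k$ and the common law is
$(1-x)\delta_0+x\delta_1$, or $x\ge1/\rho_k$ and it is
$(1-kx)\delta_0+kx\delta_{1/k}$.
\end{theorem}

Theorem~\ref{thm:main} needs only the range $x\le1/(k+1)$, which is
\cite[Corollary~2.6]{CLZ}.

\subsection{Derivatives of the cap volume}

Let $E,E_0,\dots,E_k$ be independent exponential variables with mean one. Suppose
that $y=(y_0,\dots,y_k)$ has both a positive and a negative coordinate. Then
$\sum_jy_jE_j$ has a positive, Lipschitz, log-concave density $f$ on $\R$. Define
\[
\Phi(y):=\Prob\Bigl(\sum_{j=0}^ky_jE_j\le0\Bigr),\qquad
\psi(u):=\frac{\E f(-uE)}{kf(0)}\quad(u\in\R).
\]
Both $f$ and $\psi$ depend on $y$. Square brackets denote divided differences,
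with $\psi[u,u]=\psi'(u)$.

\begin{lemma}\label{lem:calculus}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=8mm]
\item $\psi(0)=1/k$, $\sum_j\psi(y_j)=1$ and $\sum_jy_j\psi(y_j)=0$.
\item $\Phi$ is $C^1$ near $y$, and $\partial_j\Phi(y)=-kf(0)\psi(y_j)$.
\item If $y$ has at least three nonzero coordinates, then $\psi$ is $C^1$ and
$\Phi$ is $C^2$ near $y$. The Hessian of $\Phi$ at $y$ is $kf(0)H$, where
\[
H_{jj}=-2\psi'(y_j),\qquad H_{jl}=-\psi[y_j,y_l]\quad(j\ne l),\qquad
\sum_lH_{jl}y_l=\psi(y_j).
\]
\item $1/\psi$ is convex on $\R$ and is not constant on any interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(t)=\prod_j(1-\ii ty_j)^{-1}$, which is $O(t^{-2})$ at infinity. Fourier
inversion gives
\[
\Phi(y)=\frac12-\frac1{2\pi}\int_\R\frac{\operatorname{Im}\chi(t)}t\dd t,\qquad
kf(0)\psi(u)=\frac1{2\pi}\int_\R\frac{\chi(t)}{1-\ii tu}\dd t.
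\]
The value of $\psi(0)$ is immediate. The two sums in (a) are obtained by
integrating the identities
\[
(t\chi)'=\chi\cdot\Bigl(\sum_j\frac1{1-\ii ty_j}-k\Bigr),\qquad
\chi'=\ii\chi\sum_j\frac{y_j}{1-\ii ty_j}
\]
over $\R$. Since $\partial_j\chi=\ii t\chi/(1-\ii ty_j)$, differentiation under the
integral sign proves (b). With three nonzero coordinates we have
$\chi=O(|t|^{-3})$ locally uniformly in $y$, so we may differentiate again. This
gives the entries of $H$, because the divided difference of $(1-\ii tu)^{-1}$ at
$y_j,y_l$ is $\ii t(1-\ii ty_j)^{-1}(1-\ii ty_l)^{-1}$. The last formula in (c) is
Euler's identity for $\partial_j\Phi$, which is homogeneous of degree $-1$.

The convexity in (d) is a form of the Busemann--Ball inequality \cite{Ball}, and
we include a proof. Let $L(\lambda)=\int_0^\infty f(-x)e^{-\lambda x}\dd x$ for
$\lambda>0$. The second moment of a log-concave probability density on
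$[0,\infty)$ is at most twice its squared mean \cite{KPB}. Hence
$LL''\le2(L')^2$, which says that $1/L$ is convex. It follows that
$1/\psi(u)=kf(0)\,u/L(1/u)$ is convex and analytic for $u>0$. The same argument
applies for $u<0$. Log-concavity gives $f'(0-)\ge f'(0+)$, so
$\psi'(0+)\le\psi'(0-)$, and $1/\psi$ is convex across the origin. Finally,
$\psi(u)\to0$ as $|u|\to\infty$. By analyticity, the positive function $\psi$
cannot be constant on an interval.
\end{proof}

\subsection{The largest cap}

Fix $\eps$ and $a$ as in Theorem~\ref{thm:tail}. For $z\in[0,1]^k$, put
\[
\tau(z):=\frac{z_1+\dots+z_k-\eps}a,\qquad
G(z):=\Prob\bigl(z_1D_1+\dots+z_kD_k\le\tau(z)\bigr).
\]
The function $G$ is continuous and vanishes when $\tau\le0$. A sum of $r$
coordinates of $D$ is distributed as the $r$th smallest of $k$ independent uniform
points of $[0,1]$. Thus $G=\beta_r$ at each vertex of the cube with $r>\eps$ ones.

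\begin{lemma}\label{lem:simplex}
Every maximizer of $G$ on $[0,1]^k$ lies in $\{0,1\}^k$. In particular,
$\max G=\beta$.
\end{lemma}

\begin{proof}
Suppose that $\tau=\tau(z)>0$. Since $a\tau\le(k-\eps)\max_jz_j$, we have
$\tau<\max_jz_j$. Put $z_0=0$ and $y_j=z_j-\tau$ for $0\le j\le k$. Then $y$ has
coordinates of both signs, and the representation $D_j=E_j/\sum_lE_l$ shows that
$G(z)=\Phi(y)$. Write $\varphi(t)=1/\psi(t-\tau)$. By Lemma~\ref{lem:calculus},
\begin{equation}\label{eq:first}
\frac{\partial G}{\partial z_j}=kf(0)\Bigl(\frac1a-\frac1{\varphi(z_j)}\Bigr),\qquad
\sum_{j=0}^k\frac1{\varphi(z_j)}=1,\qquad
\sum_{j=0}^k\frac{z_j}{\varphi(z_j)}=\tau,\qquad \varphi(\tau)=k.
\end{equation}
Call a coordinate \emph{fractional} if it lies in $(0,1)$. Call $z$
\emph{stationary} if $\tau>0$, some coordinate is fractional, and
$\partial G/\partial z_j=0$ for every fractional $z_j$. A maximizer outside
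$\{0,1\}^k$ would be stationary.

\smallskip\noindent\emph{Step 1: stationary points.}
Let $z$ be stationary, and let $r$ and $N\ge1$ be the numbers of ones and zeros
among $z_0,\dots,z_k$. Every fractional coordinate $\alpha$ satisfies
$\varphi(\alpha)=a$. The two sums in \eqref{eq:first} therefore become
\begin{equation}\label{eq:masses}
\frac r{\varphi(1)}=\frac Aa,\quad \frac N{\varphi(0)}=\frac Ba,
\qquad\text{where}\quad A:=r-\eps,\quad B:=N+a+\eps-k-1\ge N.
\end{equation}
In particular $r>\eps$ and $\varphi(0)\le a$. By Lemma~\ref{lem:calculus}(d), it
follows that $\varphi<a$ on $(0,\alpha)$ and $\varphi>a$ on $(\alpha,1]$, and that
the one-sided derivatives of $\varphi$ at $\alpha$ are positive. Hence all
fractional coordinates are equal to $\alpha$. As $\varphi(\tau)=k$, we also get
\begin{equation}\label{eq:side}
\sgn(\tau-\alpha)=\sgn(k-a).
\end{equation}

The vector $y$ has at least three nonzero coordinates. This is clear if
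$\alpha\ne\tau$, and otherwise $a=k$, so that $r>\eps\ge1$. If two coordinates
$z_j,z_l$ are fractional, then by Lemma~\ref{lem:calculus}(c) the second
derivative of $G$ in the direction $e_j-e_l$ is $-2kf(0)\psi'(\alpha-\tau)>0$.
So a maximizer has at most one fractional coordinate.

It remains to fix an integer $r$ with $\eps<r<k$ and to show that
\[
g(\alpha):=G(\underbrace{1,\dots,1}_r,\alpha,0,\dots,0)
\]
does not attain its maximum over $[0,1]$ in the interior. Let $N=k-r$ and define
$A,B$ as in \eqref{eq:masses}. Then $a=A+B+1$ and $\tau=(A+\alpha)/a>0$, so $g$ is
$C^1$ on $[0,1]$. At $\alpha=1$, the sums in \eqref{eq:first} give
$(r+1)/\varphi(1)=(A+1)/a$. At $\alpha=0$, they give $(N+1)/\varphi(0)=(B+1)/a$.
Consequently,
\begin{equation}\label{eq:ends}
g'(1)>0,\qquad \sgn g'(0)=\sgn(N-B).
\end{equation}

\smallskip\noindent\emph{Step 2: the second derivative.}
For $0<\alpha<1$, define
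\[
T(\alpha):=\left(\frac\eps A-\frac{(B-N)(1-\alpha)}{B\alpha}\right)
\left(\frac{AB+B\alpha^2}{1-\alpha}+A(1-\alpha)\right).
\]
The first factor is nondecreasing. The second is positive, and its derivative
exceeds $AB-A\ge0$. Hence
\begin{equation}\label{eq:Tmono}
T(\alpha)\ge a\ \text{ and }\ \alpha<\alpha'<1\quad\Longrightarrow\quad T(\alpha')>a.
\end{equation}
We claim that, if $a\ne k$, then every zero $\alpha\in(0,1)$ of $g'$ satisfies
\begin{equation}\label{eq:second}
\sgn g''(\alpha)=\sgn\bigl((k-a)(T(\alpha)-a)\bigr).
\end{equation}

By \eqref{eq:side}, all $y_j$ are nonzero. We have
$g''(\alpha)=kf(0)\,v^{\mathsf T}Hv$, where $v=e_{r+1}-\frac1a\1$ is the derivative
of $y$ with respect to $\alpha$. Put $\xi_j=v_j/y_j$. The last formula of
Lemma~\ref{lem:calculus}(c) gives
\begin{equation}\label{eq:laplace}
v^{\mathsf T}Hv=\sum_j\psi(y_j)y_j\xi_j^2-\sum_{j<l}H_{jl}y_jy_l(\xi_j-\xi_l)^2,
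\end{equation}
and $H_{jl}=\psi(y_j)\psi(y_l)\varphi[z_j,z_l]$ for $j\ne l$. Group the indices
according to the value $c\in\{0,\alpha,1\}$ of $z_j$. Let $M_c$ be the sum of
$\psi(y_j)$ over a group, let $\zeta_c$ be the common value of $\xi_j$ on it, and
put $W_c=M_c(c-\tau)$. By \eqref{eq:masses},
\[
(M_0,M_\alpha,M_1)=\frac1a(B,1,A),\qquad \sum_cW_c=0,\qquad \sum_cW_c\zeta_c=0.
\]
Since $\zeta_0>0>\zeta_1$, the last two relations show that
\[
(\zeta_\alpha-\zeta_1,\ \zeta_1-\zeta_0,\ \zeta_0-\zeta_\alpha)=\lambda(W_0,W_\alpha,W_1)
\]
for some $\lambda\ne0$. They also give
$\sum_cW_c\zeta_c^2=\sum_cW_c(\zeta_c-\zeta_1)^2=-\lambda^2W_0W_\alpha W_1$.
Thus \eqref{eq:laplace} equals
\[
-\lambda^2W_0W_\alpha W_1
\bigl(1+W_0\,\varphi[\alpha,1]+W_\alpha\,\varphi[0,1]+W_1\,\varphi[0,\alpha]\bigr).
\]
Let $\kappa=\varphi[0,\alpha,1]$. The divided difference that multiplies $W_c$ has
the form $\text{const}-\kappa(c-\tau)$, as one sees from the quadratic interpolant
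of $\varphi$. Therefore
\[
v^{\mathsf T}Hv=\lambda^2W_0W_\alpha W_1(\kappa\sigma^2-1),\qquad
\sigma^2:=\sum_cM_c(c-\tau)^2.
\]
From \eqref{eq:masses} and $\varphi(\alpha)=a$ we compute
\[
\kappa=a\left(\frac\eps{A(1-\alpha)}-\frac{B-N}{B\alpha}\right),\qquad
\sigma^2=\frac{AB+B\alpha^2+A(1-\alpha)^2}{a^2},
\]
so that $\kappa\sigma^2=T(\alpha)/a$. Since $W_0<0<W_1$, the product
$W_0W_\alpha W_1$ has the sign of $\tau-\alpha$. With \eqref{eq:side}, this proves
\eqref{eq:second}.

\smallskip\noindent\emph{Step 3: there is no interior maximum.}
Suppose that $g$ is maximal at $\alpha_1\in(0,1)$.

First let $a\ge k$, and let $\alpha_2$ be the largest zero of $g'$. By
\eqref{eq:ends}, we have $g'>0$ on $(\alpha_2,1]$, so $\alpha_1<\alpha_2<1$. If
$a=k$, then by \eqref{eq:side} both points solve $\alpha=(A+\alpha)/k$, which is
impossible. If $a>k$, then $g''(\alpha_1)\le0\le g''(\alpha_2)$ and
\eqref{eq:second} give $T(\alpha_1)\ge a\ge T(\alpha_2)$, contrary to
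\eqref{eq:Tmono}.

Next let $a<k$ and $B>N$, so that $g'(0)<0$. The smallest zero $\alpha_0$ of $g'$
is not a local maximum, and $g''(\alpha_0)\ge0$. Hence $T(\alpha_0)\ge a$. By
\eqref{eq:Tmono} and \eqref{eq:second}, we have $g''>0$ at every later zero. So $g$
has no interior local maximum at all. In particular, $g$ is quasiconvex: on each
subinterval, its maximum is attained at an endpoint.

Finally let $a<k$ and $B=N$. Letting the parameter $a$ decrease to its present
value in the preceding case, we see that $g$ is again quasiconvex. It is therefore
constant on $[0,\alpha_1]$ or on $[\alpha_1,1]$. By \eqref{eq:second}, $T=a$ on an
interval, contrary to \eqref{eq:Tmono}.
\end{proof}

The same calculation identifies a range in which the clique is the best
candidate. This is needed only for Theorem~\ref{thm:more}(i).

\begin{lemma}\label{lem:clique}
If $a=k+1-\eps$ and $k-\eps\le\frac34(k-1)$, then $\beta_r<\beta_k$ for all
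$\eps<r<k$.
\end{lemma}

\begin{proof}
It suffices to show that $\beta_r<\beta$. Suppose first that $N=k-r\ge2$, and
consider $g$ at $\alpha=0$. Here $B=N$, so $g'(0)=0$. The vector $y$ has $N+1$
coordinates equal to $-\tau$, at which $\psi=1/a$, and $r$ coordinates equal to
$1-\tau=(N+1)/a$, at which $\psi=(1-\eps/r)/a$. The last formula of
Lemma~\ref{lem:calculus}(c), with $j=0$, reads
\[
(N+2)\,\tau\,\psi'(-\tau)+\frac{\eps(N+1)}{a^2}=\frac1a.
\]
Our assumption gives $3\eps>a$, so $\psi'(-\tau)<0$. As
$v^{\mathsf T}Hy=y^{\mathsf T}Hy=0$, we may replace $v$ by $v'=v+y/(N+1)$ in
$v^{\mathsf T}Hv$. The nonzero vector $v'$ is supported on the coordinates with
$y_j=-\tau$ and has sum zero. Hence $v^{\mathsf T}Hv=-\psi'(-\tau)|v'|^2>0$. Thus
$g''(0)>0$, and $\beta_r=g(0)<\max G=\beta$.

Now let $r=k-1$, and put $b=k-\eps>1$ and $c=(k-1)/b\ge4/3$. Then
\[
\frac{\beta_{k-1}}{\beta_k}=\Bigl(1-\frac1b\Bigr)^{k-1}\Bigl(1+2c+\frac1b\Bigr)
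\le(1+2c)\exp\Bigl(-c-\frac c{2b}+\frac1{(1+2c)b}\Bigr)\le\frac{11}3e^{-4/3}<1.\qedhere
\]
\end{proof}

\subsection{The inequality and its equality cases}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We may assume that $\mu>0$. Put $\theta=\eps+a\mu$. If $z\in[0,1]^k$ and
$\sum_jz_j\ge\theta$, then $\tau(z)\ge\mu$, and Lemma~\ref{lem:simplex} gives
\begin{equation}\label{eq:KG}
K_\mu(z)\le G(z)\le\beta.
\end{equation}
The inequality now follows from Theorem~\ref{thm:VT}. Note that this argument
applies to any independent variables in $[0,1]$ with common mean $\mu$.

The stated laws clearly give equality. Conversely, suppose that equality holds,
and let $\Sigma$ be the support of the common law. By Theorem~\ref{thm:VT}, the
maximum of $K_\mu$ on the compact set $\{z\in\Sigma^k:\sum_jz_j\ge\theta\}$ is at
least $\beta$. So both inequalities in \eqref{eq:KG} are equalities at some point
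$z$ of this set. By Lemma~\ref{lem:simplex}, $z$ is a vertex with $r$ ones, where
$\beta_r=\beta$. Moreover $\mu=\tau(z)=(r-\eps)/a$, so $\theta=r$. If $r=k$, then
$\Prob(Z_1=1)^k=\mu^k$ and we are done. Otherwise $0,1\in\Sigma$.

Consider the upper semicontinuous function $h(t)=\Prob(t+Z_2+\dots+Z_k\ge r)$. By
the note above, $Z_1$ maximizes $\E h(Z)$ over all $Z\in[0,1]$ with mean $\mu$. A
supporting line at $\mu$ to the concave envelope of $h$ is therefore an affine
function $\ell\ge h$ with $\ell(Z_1)=h(Z_1)$ almost surely. The set $\{h=\ell\}$ is
closed, so it contains $\Sigma$, and in particular $0$ and $1$. We may thus replace
$Z_1$ by a Bernoulli variable of mean $\mu$ without changing the tail probability.
Do the same with $Z_2,\dots,Z_{k-1}$ in turn. The function $h$ associated with
$Z_k$ is then $\Prob(t+\Bin(k-1,\mu)\ge r)$, which is constant on $[0,1)$ and
larger at $1$. It meets its chord only at the endpoints, so $\Sigma=\{0,1\}$.
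\end{proof}

\section{Shifting and bounded weights}\label{sec:shift}

For $u<v$, the \emph{shift} $S_{uv}$ replaces $v$ by $u$ in each edge that contains
$v$ but not $u$, unless the resulting set is already an edge. Repeated shifting
ends with a \emph{shifted} family of the same size, one that is closed under
replacing a vertex of an edge by a smaller vertex outside that edge; see
\cite{FranklShift}. The first part of the next lemma is standard \cite{FKBeyond}.

\begin{lemma}\label{lem:shift}
If $\cF$ has property $U(s,q)$, then so does $S_{uv}(\cF)$. If in addition
$s\ge k+3$ and $S_{uv}(\cF)$ is isomorphic to $\cA_r$, then so is $\cF$.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_s\in S_{uv}(\cF)$ come from $F_1,\dots,F_s\in\cF$. The union of
the $G_j$ can be larger than that of the $F_j$ only if it contains both $u$ and
$v$ while no $F_j$ contains $u$. In that case one edge containing $v$ was moved
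and another, say $F_l$, was not. Then $F_l-v+u\in\cF$, and using it in place of
$F_l$ makes the two unions equal.

Now let $S_{uv}(\cF)$ consist of the $k$-sets with at least $r$ vertices in $X$,
where $|X|=x_r$. The shift changes nothing unless $u\in X$ and $v\notin X$. Call a
$(k-1)$-set $P$ \emph{critical} if $u,v\notin P$ and $|P\cap X|=r-1$. For critical
$P$, exactly one of $P+u$ and $P+v$ lies in $\cF$, and we colour $P$ accordingly.
On all other $k$-sets the two families agree. If only one colour occurs, then
$\cF$ is isomorphic to $\cA_r$.

Suppose that both colours occur. Call two critical sets \emph{adjacent} if they
are disjoint outside $X$ and, when $d<k$, also inside $X$. There are at least
$s(k-r)$ vertices outside $X+v$, and $x_r-1\ge3(r-1)$ when $d<k$. So any two
critical sets have a common neighbour, and there are adjacent $P,P'$ with
$P+u,P'+v\in\cF$. These two edges leave at most $r(s-2)$ vertices of $X$ uncovered.
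If $x_r>r$, cover those vertices by $s-2$ subsets of $X-u$ of size $r$, and extend
each to an edge using $k-r$ new vertices outside $X+v$. If $x_r=r$, use instead the
edges that extend $s-2$ critical sets whose vertices outside $X$ are all new. In
both cases we obtain $s$ edges covering $x_r+1+s(k-r)=q+1$ vertices, a
contradiction.
\end{proof}

The next lemma is the analogue of a familiar property of shifted families with
bounded matching number \cite{FranklShift}.

\begin{lemma}\label{lem:prefix}
Let $\cF$ be shifted and have property $U(s,q)$. For all $F_1,\dots,F_s\in\cF$
there is $y\in[q]$ such that $\sum_j|F_j\cap[y]|\ge y+d$.
\end{lemma}

\begin{proof}
Scan the vertices in increasing order. While the current vertex lies in at least
two of the sets and some smaller vertex lies in none, replace the former by the
latter in one set. The final sets are edges, so they cover at most $ks-d<ks$
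vertices. Let $y$ be the largest vertex that they cover more than once. When the
scan left $y$, all of $[y]$ was covered. Hence no replacement ever crossed the end
of $[y]$, and the final sets cover exactly $y+ks-\sum_j|F_j\cap[y]|$ vertices. This
gives the inequality, which in turn forces $y\le ks-d=q$.
\end{proof}

We now extract the weights. The method of sampling and separation is adapted from
the matching case in \cite[Section~3.1]{Ling} and \cite[Section~4]{IKK}. For our
purpose it matters that the weights are at most one and that the term $d$ is
retained.

\begin{lemma}\label{lem:weights}
Fix $k$ and $C$, let $s$ be sufficiently large, and let $s\le n\le Cs$ and
$h=\lceil s^{2/3}\rceil$. If $\cF$ is shifted and has property $U(s,q)$, then there
is a nonincreasing function $w:[n]\to[0,1]$ such that every $F\in\cF$ disjoint from
$[h]$ satisfies
\[
s\sum_{v\in F}w(v)\ge d+\sum_{v>h}w(v).
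\]
\end{lemma}

\begin{proof}
Let $\cG$ be the set of edges disjoint from $[h]$, which we may assume to be
nonempty. We claim that for every random edge $F$ of $\cG$ there is $y$ with
$h<y\le n$ and $s\,\E|F\cap[y]|\ge y-h+d$. If not, take independent copies
$F_1,\dots,F_s$ of $F$. By Hoeffding's inequality, the probability that
$\sum_j|F_j\cap[y]|\ge y+d$ for some $y$ is at most $n\exp(-2h^2/(sk^2))<1$. This
contradicts Lemma~\ref{lem:prefix}.

By the minimax theorem, there is a random integer $Y$ with $h<Y\le n$ such that
$s\,\E|F\cap[Y]|\ge\E(Y-h)+d$ for every fixed $F\in\cG$. Take
$w(v)=\Prob(Y\ge v)$.
\end{proof}

\section{Stability for shifted families}\label{sec:stab}

In this section and the next, $k$ is fixed and we consider a sequence of triples
$(n,s,q)$ with $s\to\infty$ and $q\ge s+k-1$. For each triple, $\cF$ is a shifted
family with property $U(s,q)$ and $|\cF|\ge\max_r|\cA_r|$. Asymptotic notation
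refers to this sequence, and we pass to subsequences freely. In particular, we
assume that
\[
d/s\to\eps\in[0,k-1],\qquad n/s\to a\in[k-\eps,\infty].
\]

\begin{proposition}\label{prop:stability}
Suppose that $a\ge k+1-\eps$, or $\eps=0$, or $a\le\rho_k(k-\eps)/k$. Then, along a
subsequence, $|\cF\setminus\cA_r|=o(|\cA_r|)$ for some fixed $r$. Moreover, one of
the following holds.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=9mm]
\item If $r>1$ then $\eps>0$, and if $r<k$ then $a>k-\eps$.
\item $r=k$, $\eps=0$ and $a\le\rho_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The dense case, $a<\infty$.}
Take $w$ from Lemma~\ref{lem:weights}. Let $Z_1,\dots,Z_k$ be the weights of
independent uniform vertices of $[n]\setminus[h]$, let $\mu_s$ be their mean, and
put $\theta_s=(d+(n-h)\mu_s)/s>0$. Only $o(n^k)$ edges meet $[h]$, and all other
edges have weight at least $\theta_s$. Hence
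\begin{equation}\label{eq:density}
\Prob(Z_1+\dots+Z_k\ge\theta_s)\ge\max_r|\cA_r|\Big/\binom nk-o(1).
\end{equation}
The right side is bounded away from zero, so $\theta_s\le k$. Put
$w'=\min\{1,w/\theta_s\}$. We show that, for a suitable $r$, the law of $w'$ at a
uniform vertex converges weakly to
\begin{equation}\label{eq:limit}
(1-p_r)\delta_0+p_r\delta_{1/r},\qquad p_r:=\frac{r-\eps}a=\lim\frac{x_r}n>0.
\end{equation}

Suppose first that $\eps>0$ and $a\ge k+1-\eps$. We may assume that the law of
$Z_1$ converges weakly. If the limit has mean $\mu$, then $\theta_s\to\eps+a\mu$.
The right side of \eqref{eq:density} tends to $\beta$, so by the Portmanteau
theorem the limit gives equality in Theorem~\ref{thm:tail}. It is therefore a
Bernoulli law of mean $p_r$ for some $r$, and $\theta_s\to r$. This gives
\eqref{eq:limit} and (A).

Suppose next that $\eps=0$ or $a\le\rho_k(k-\eps)/k$, and put $x=(k-\eps)/(ka)$.
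The mean of $w'$ on $[n]\setminus[h]$ is at most
\begin{equation}\label{eq:mean}
\frac{\mu_s}{\theta_s}=\frac{s-d/\theta_s}{n-h}\le\frac{s-d/k}{n-h}=x+o(1).
\end{equation}
The density of $\cA_k$ tends to $(kx)^k$. If $\eps=0$, then the density of $\cA_1$
tends to $1-(1-x)^k$. Otherwise $x\ge1/\rho_k$, and $(kx)^k$ is the larger of these
two numbers. In either case, \eqref{eq:density} shows that a weak limit of the law
of $w'$ gives equality in Theorem~\ref{thm:CSW}. If this limit is
$(1-kx)\delta_0+kx\delta_{1/k}$, we have \eqref{eq:limit} with $r=k$, and (A) or
(B) holds according as $\eps>0$ or $\eps=0$. If it is $(1-x)\delta_0+x\delta_1$,
then $\theta_s\le1+o(1)$, because $w\le1$. The identity in \eqref{eq:mean} now gives
$x\le(1-\eps)/a$, which forces $\eps=0$. So \eqref{eq:limit} holds with $r=1$, and
$a=1/x\ge\rho_k>k$ gives (A).

Since $w'$ is nonincreasing, \eqref{eq:limit} means that, apart from $o(n)$
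vertices, $w'=1/r+o(1)$ on $[x_r]$ and $w'=o(1)$ elsewhere. An edge avoiding $[h]$
has $w'$-weight at least one. If it also avoids the exceptional vertices, it lies
in $\cA_r$. Thus $|\cF\setminus\cA_r|=o(n^k)=o(|\cA_r|)$.

\smallskip\noindent\emph{The sparse case, $a=\infty$.}
Let $\ell$ be the least index with $x_\ell\ge\ell$, and write $p=x_\ell$. Then
$\ell<k$ and $p\le s+\ell-2$. We may assume that $\ell$ is fixed, so that
$\eps=\ell-\lim p/s\ge\ell-1$. Applying Lemma~\ref{lem:prefix} to $s$ copies of one
edge shows that every edge lies in some candidate. Also
$|\cA_r|=\Theta(x_r^rn^{k-r})$ for $r\ge\ell$, and $x_r=\Theta(s)$ for $r>\ell$.
Therefore
\begin{equation}\label{eq:two}
|\cF\setminus(\cA_\ell\cup\cA_{\ell+1})|=o(|\cA_{\ell+1}|).
\end{equation}
If $\lim p/s>0$, then $|\cA_{\ell+1}|=o(|\cA_\ell|)$, and we take $r=\ell$. So
assume that $p=o(s)$, in which case $\eps=\ell>0$.

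If every edge has at least $\ell+1$ vertices in $[q]$, then
$|\cF\cap\cA_\ell|\le p^\ell qn^{k-\ell-1}=o(|\cA_{\ell+1}|)$. By \eqref{eq:two} we
may take $r=\ell+1$. Otherwise, fix $F_0\in\cF$ with $|F_0\cap[q]|\le\ell$. Given
$F\in\cF$, apply Lemma~\ref{lem:prefix} to $p$ copies of $F$ and $s-p$ copies of
$F_0$. As $d=\ell s-p$, we obtain $y\ge1$ with
\[
p\bigl(|F\cap[y]|-\ell+1\bigr)\ge y.
\]
So either $F\in\cA_\ell$, or $F$ has at least $\ell+1$ vertices in $[kp]$. Hence
$|\cF\setminus\cA_\ell|=O(p^{\ell+1}n^{k-\ell-1})=o(|\cA_\ell|)$, and we take
$r=\ell$. Each of these choices satisfies (A).
\end{proof}

\section{The exact bound}\label{sec:exact}

We keep the conventions of Section~\ref{sec:stab}. In this section, intervals are
intervals of integers.

\begin{lemma}\label{lem:local}
If $|\cF\setminus\cA_r|=o(|\cA_r|)$ and \textup{(A)} or \textup{(B)} holds, then
$\cF=\cA_r$ for all sufficiently large $s$.
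\end{lemma}

\begin{proof}
Since $|\cF|\ge|\cA_r|$, it suffices to prove that $\cF\subseteq\cA_r$, and we have
\begin{equation}\label{eq:compare}
|\cA_r\setminus\cF|\le|\cF\setminus\cA_r|=o(|\cA_r|).
\end{equation}
Write $x=x_r$, so that $q=x+s(k-r)$. Let $Y$ consist of the last $k-r$ vertices of
$[q+1]$, and define the shifted $r$-graph
\[
\cC:=\left\{C\in\binom{[x]}r:C\cup Y\in\cF\right\}.
\]
By shiftedness, a member of $\cC$ forms an edge with any $k-r$ further vertices of
$[q+1]$. An $r$-subset of $[x]$ outside $\cC$ forms a nonedge with any $k-r$
vertices of $(q,n]$. Under either hypothesis, $\binom{n-q}{k-r}=\Omega(n^{k-r})$.
As $|\cA_r|\le\binom xrn^{k-r}$, it follows from \eqref{eq:compare} that $\cC$ has
density $1-o(1)$ in $\binom{[x]}r$.

Let $u\ge0$ be least such that $\binom{[x-u]}r\subseteq\cC$. If $u\ge1$, then no
$r$-subset of the last $u+r-1$ vertices of $[x]$ belongs to $\cC$. Hence $u=o(x)$.
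Put $b=\lfloor x/(10k)\rfloor$. If $u=0$, let $m=0$. Otherwise $x$ is large, and we
let $m\ge0$ be least such that
\[
(b-r+1,b]\cup\{x-m\}\in\cC.
\]
Then $m\le u$. If $m\ge1$, no $r$-set with one vertex in $(x-m,x]$ and the others
in $(b,x-m]$ belongs to $\cC$. Thus
\begin{equation}\label{eq:missing}
|\cA_r\setminus\cF|\ge m\binom{x-m-b}{r-1}\binom{n-q}{k-r}.
\end{equation}

\smallskip\noindent\emph{Case \textup{(A)}.}
The set $[x-m]$ is a union of at most $\lceil(x-u)/r\rceil+u-m$ members of $\cC$.
This number is at most $s-m-1$: for $r=1$ because $x\le s-1$, and for $r>1$ because
$x/r=s-\Omega(s)$ and $u=o(s)$. Allowing repetitions, fix $s-m-1$ members of $\cC$
whose union is $[x-m]$.

Let $F=\{f_1<\dots<f_k\}\in\cF\setminus\cA_r$, so that $f_r\ge x+1$. Suppose that
\begin{equation}\label{eq:spread}
f_{r+l}\ge x+1+l(m+1)\qquad\text{for all }0\le l\le k-r.
\end{equation}
By shiftedness, the $m+1$ sets
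\[
[r-1]\cup\{x+1+l(m+1)-j:0\le l\le k-r\},\qquad 0\le j\le m,
\]
are then edges. They cover the interval $(x-m,\,x+1+(k-r)(m+1)]$. Exactly
$(k-r)(s-m-1)$ vertices of $[q+1]$ lie beyond it, and we distribute them equally
among the chosen members of $\cC$. This produces $s$ edges that cover $[q+1]$, a
contradiction. So \eqref{eq:spread} fails for every $F\in\cF\setminus\cA_r$.

If $m=0$ or $r=k$, then \eqref{eq:spread} follows from $f_r\ge x+1$, and hence
$\cF\subseteq\cA_r$. Otherwise its failure places both $f_r$ and $f_{r+1}$ in
$(x,x+k(m+1)]$, so
\[
|\cF\setminus\cA_r|=O(m^2x^{r-1}n^{k-r-1}).
\]
The bound in \eqref{eq:missing} is $\Omega(mx^{r-1}n^{k-r})$. Since $m=o(n)$, this
contradicts \eqref{eq:compare}.

\smallskip\noindent\emph{Case \textup{(B)}.}
Now $x=q$ and $n\le(1+\frac1{2k}+o(1))q$. Let $\cL$ be the shifted $(k-1)$-graph
obtained by deleting the largest vertex from each edge of $\cF\setminus\cA_k$. We
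claim that $\nu(\cL)\le m$. If not, then by shiftedness $\cL$ contains a perfect
matching of $[(k-1)(m+1)]$. Extend its members to edges using the $m+1$ vertices of
$(q-m,q+1]$. Next, extend each vertex of $(q-u,q-m]$ to an edge using $k-1$ new
vertices of $[b]$, which is possible because $u=o(b)$. We now have $u+1$ disjoint
edges. The remaining vertices of $[q+1]$ lie in the clique on $[q-u]$, and there
are at most $k(s-u-1)$ of them. So $s$ edges cover $[q+1]$, which proves the claim.

We use Frankl's bound \cite{FranklShift}: a $j$-graph on $n\ge j(m+1)$ vertices
with matching number at most $m$ has at most $m\binom{n-1}{j-1}$ edges. It gives
\[
|\cF\setminus\cA_k|\le(n-q)\,m\binom{n-1}{k-2}
\le\Bigl(\frac{\sqrt e}2+o(1)\Bigr)\frac{mq^{k-1}}{(k-1)!}.
\]
The bound in \eqref{eq:missing} is at least $(0.9-o(1))\,mq^{k-1}/(k-1)!$. As
$\sqrt e/2<0.83$, inequality \eqref{eq:compare} forces $m=0$, and then
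$\cF\subseteq\cA_k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:more}]
The candidates have property $U(s,q)$, so we must show that every largest family
with this property is isomorphic to one of them.

Suppose first that $q\le s+k-2$. If a family covers more than $q$ vertices, then by
choosing edges that each cover a new vertex, we reach $q+1$ vertices with at most
$s$ edges. So the largest families are cliques on $q$ vertices. From now on, let
$q\ge s+k-1$.

If Theorem~\ref{thm:main}, or part (ii) or (iii) of Theorem~\ref{thm:more}, is
false, then for each $j$ it has a counterexample with $s\ge j$ and $\eta=1/j$. By
Lemma~\ref{lem:shift}, we may take these families to be shifted. A subsequence
satisfies the hypothesis of Proposition~\ref{prop:stability}. By that proposition
and Lemma~\ref{lem:local}, we have $\cF=\cA_r$ infinitely often, with
$r\in\{1,k\}$ when $\eps=0$. This is a contradiction.

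It remains to prove part (i) for $q<n<q+s$. For all large $s$ and all $q$ with
$s+k-1\le q\le\frac34(k-1)s$, the clique is the unique largest candidate on $q+s$
vertices. Indeed, a sequence of exceptions would contradict Lemma~\ref{lem:clique}
in the limit. Regard $\cF$ as a family on $[q+s]$. Theorem~\ref{thm:main} then gives
$|\cF|\le\binom qk$, with equality only for a clique.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have not proved Conjecture~\ref{conj:FK} in full. Our threshold $s_0(k)$ comes
from compactness and is not explicit, and for $s\ge s_0(k)$ the conjecture remains
open when
\[
\tfrac34(k-1)s<q<(k-\eta)s\qquad\text{and}\qquad \rho_kq/k<n<q+(1-\eta)s.
\]
For $\eps>0$, the condition $a\ge k+1-\eps$ enters the proof of
Theorem~\ref{thm:main} only through Theorem~\ref{thm:tail}; everywhere else
$a>k-\eps$ suffices. The following statement would therefore close this window.

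\begin{conjecture}\label{conj:tail}
Theorem~\ref{thm:tail}, including its equality statement, holds for every
$a>k-\eps$.
\end{conjecture}

The simplex estimate cannot be extended in this way. If $k-\eps<a<k+1-\eps$, then
$B<N$ in \eqref{eq:ends}, so $g'(0)>0$ for every $r$ with $\eps<r<k$. Hence
$\max G>\beta$ as soon as a candidate other than the clique attains $\beta$. Thus
$n=q+s$ is the exact asymptotic limit of the reduction to $G$, and a proof of
Conjecture~\ref{conj:tail} will have to use more than this reduction.

\end{document}
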